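\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A priori bounds for superlinear indefinite problems]{The sharp regularity threshold for a priori bounds\\ in superlinear indefinite problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how regular a sign-changing weight must be for the positive solutions of the subcritical equation $-\Delta u=\lambda u+a(x)u^p$ to be a priori bounded, when nothing is assumed on the rate at which the weight vanishes. If the sign changes across an interior $\CC^2$ interface, the bounds hold for all weights of class $\CC^\alpha$ if and only if $\alpha\geq (N-1)p-(N+1)$. This answers a question of L\'opez-G\'omez and Sampedro. For smooth weights we also obtain universal bounds for the parabolic problem and, in every dimension, the $2^n-1$ positive solutions conjectured by G\'omez-Re\~nasco and L\'opez-G\'omez.
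\end{abstract}

\maketitle

\section{Introduction}\label{s1}

In this paper, we find the optimal regularity condition on the weight $a(x)$ under which there are a priori bounds for the positive solutions of
\begin{equation}\label{P}
\begin{cases}
\, \LL u=\lambda u+a(x)u^p & \text{in } \Omega,\\
\, u=0 & \text{on } \partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\geq2$, is a bounded domain of class $\CC^2$, $\lambda\in\R$, and
$\LL=-\sum c_{ij}\partial_{ij}+\sum c_i\partial_i$
is uniformly elliptic with coefficients in $\CC^\infty(\overline\Omega)$, the model being $\LL=-\Delta$. The exponent is always subcritical:
\[
1<p<p_S\coloneqq\frac{N+2}{N-2}\qquad(p_S\coloneqq+\infty\ \text{ if } N=2).
\]
The solutions of \eqref{P} are the equilibria of
\begin{equation}\label{PP}
\begin{cases}
\, u_t+\LL u=\lambda u+a(x)u^p & \text{in } \Omega\times(0,T),\\
\, u=0 & \text{on } \partial\Omega\times(0,T),
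\end{cases}
\end{equation}
which describes a population whose individuals cooperate where $a>0$ and compete where $a<0$.

Global bifurcation and degree arguments for \eqref{P} depend on a priori bounds. For instance, G\'omez-Re\~nasco and L\'opez-G\'omez \cite{GRLG} conjectured that a weight with $n$ positive humps produces at least $2^n-1$ positive solutions when $\lambda$ is very negative. Feltrin, L\'opez-G\'omez and Sampedro \cite{FLS} proved this for $N=1$. To get the bounds they required $a$ to vanish like a power at the ends of each hump.

Hypotheses of this kind run through the whole theory. When $a>0$ in $\overline\Omega$, the bounds are due to Gidas and Spruck \cite{GS2}. For $\CC^2$ weights with $\nabla a\neq0$ on the zero set, they were obtained by Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN} if $p<\frac{N+2}{N-1}$, and by Chen and Li \cite{CL} if $p<p_S$. Amann and L\'opez-G\'omez \cite{ALG} assumed that
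\begin{equation}\label{G}
a(x)=\omega(x)\,[\dist(x,\partial\Omega_+)]^{\gamma}\quad\text{in } \Omega_+\coloneqq\{a>0\},
\end{equation}
with $\omega$ continuous and positive in $\overline{\Omega}_+$, and that $p<\frac{N+1+\gamma}{N-1}$. Du and Li \cite{DL} reached $p_S$ by also prescribing a power law for the negative part of $a$; see \cite{RMV} for a recent fully nonlinear version. Without a prescribed rate, the available results are those of Sirakov \cite{Si} for $a\geq0$ and of L\'opez-G\'omez and Sampedro \cite{LS} for continuous sign-changing weights with $\Omega_+\Subset\Omega$ of class $\CC^2$. They give global bounds below the exponent $p_{BT}=\frac{N+1}{N-1}$ of Brezis and Turner \cite{BT}. In \cite{LS} it is asked whether decay conditions are needed at all, and it is left as an open problem whether $p_{BT}$ can be replaced by $p_S$. Souplet \cite{So} had found, for $p>p_{BT}$, a weight in $L^\infty$ with an unbounded very weak solution, but this does not decide the question for the regular solutions associated with a fixed continuous weight.

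Our basic assumption concerns only the sign of $a\in\CC(\overline\Omega)$:
\begin{itemize}
\item[$(\mathrm Ha)$] there is an open set $D\subseteq\Omega$ of class $\CC^2$, with components $D_1,\dots,D_n$, $n\geq1$, such that
\[
a\gneq0\ \text{ in each } D_i,\qquad a\leq0\ \text{ in } \Omega\setminus D,\qquad a>0\ \text{ on } \partial D\cap\partial\Omega.
\]
\end{itemize}
The last requirement is void if $\overline D\subset\Omega$. The weight may have an irregular zero set inside $D$, and its order of vanishing may be infinite or vary from point to point. Sometimes we add
\begin{itemize}
\item[$(\mathrm N)$] $a<0$ in $\overline\Omega\setminus\overline D$.
\end{itemize}
If $\alpha=k+\theta$, with $k\geq 0$ an integer and $0<\theta\leq1$, we write $\CC^\alpha$ for $\CC^{k,\theta}$. If $\alpha\leq0$, then $\CC^\alpha$ is the class of continuous functions. The threshold is
\[
\alpha_*\coloneqq (N-1)p-(N+1).
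\]

\begin{theorem}\label{th1}
Let $a\in\CC^{\alpha_*}(\overline\Omega)$ satisfy $(\mathrm Ha)$. For every $\Lambda>0$ there is $C>0$ such that all positive solutions of \eqref{P} with $|\lambda|\leq\Lambda$ satisfy $u\leq C$ in $D$. If $\lambda\leq0$, or if $(\mathrm N)$ holds, then $u\leq C$ in $\Omega$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\LL=-\Delta$ and $0<\alpha<\alpha_*$, and let $D\Subset\Omega$ be any non-empty smooth open set. There is $a\in\CC^\alpha(\overline\Omega)$, positive in $D$ and negative in $\overline\Omega\setminus\overline D$, such that, for every $\lambda\leq0$, problem \eqref{P} has a sequence of positive solutions with $\|u_j\|_{L^\infty(D)}\to+\infty$. Moreover, $|a|/[\dist(\cdot,\partial D)]^\alpha$ lies between two positive constants.
\end{theorem}

Thus the problem raised in \cite{LS} has a negative answer: for continuous weights the exact range is $p\leq p_{BT}$, endpoint included.\footnote{The statement in the arXiv version of \cite{LS} does not restrict $p$ when $N=2$. Its proof uses $p<p_{BT}=3$, and Theorem~\ref{th2} shows that a restriction is needed.} For smooth weights, on the contrary, the bounds hold up to $p_S$ and no decay condition is needed. When $N\geq3$ one has $\alpha_*<\frac{2N}{N-2}$, so six derivatives always suffice. Theorem~\ref{th1} does not cover the rough weights of the form \eqref{G}, but Theorem~\ref{th2} accounts for the exponent of \cite{ALG}. Indeed, $p<\frac{N+1+\gamma}{N-1}$ means $\gamma>\alpha_*$, and for $\gamma<\alpha_*$ the bounds can fail if $\omega$ is merely bounded above and below.

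No amount of smoothness can replace the condition on $\partial D\cap\partial\Omega$ in $(\mathrm Ha)$.

\begin{theorem}\label{th3}
Let $\Omega$ be the unit disc of $\R^2$, $\LL=-\Delta$ and $\lambda=0$. For every sufficiently large $p$ there is $a\in\CC^\infty(\overline\Omega)$, positive in $\Omega$, for which \eqref{P} has a sequence of positive solutions with $\|u_j\|_{L^\infty(\Omega)}\to+\infty$.
\end{theorem}

For \eqref{PP}, bounds on global solutions in terms of the initial datum go back to Quittner and Simondon \cite{QS}, and Pol\'a\v{c}ik and Quittner \cite{PQ} proved the Liouville theorem that corresponds to $\nabla a\neq0$. Our method gives bounds independent of the initial datum, however degenerate the weight is.

\begin{theorem}\label{th4}
Set $\alpha^*\coloneqq(N+1)p-(N+3)$, and let $a\in\CC^{\alpha^*}(\overline\Omega)$ satisfy $(\mathrm Ha)$ and $(\mathrm N)$. For all $\Lambda,\tau>0$ there is $C>0$ such that every non-negative solution of \eqref{PP}, with $|\lambda|\leq\Lambda$ and $T\in(0,+\infty]$, satisfies $u\leq C$ in $\Omega\times(\tau,T-\tau)$.
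\end{theorem}

We do not know whether $\alpha^*$ is optimal. Finally, with these bounds the degree scheme of Feltrin and Zanolin \cite{FZ}, as used in \cite{FLS}, works in every dimension and without variational structure.

\begin{theorem}\label{th5}
Let $a\in\CC^{\alpha_*}(\overline\Omega)$ satisfy $(\mathrm Ha)$ and $(\mathrm N)$. If $\lambda$ is sufficiently negative, then \eqref{P} has at least $2^n-1$ positive solutions.
\end{theorem}

To prove Theorems~\ref{th1} and~\ref{th4} we rescale an unbounded sequence of solutions at a length determined jointly by the solution and the weight. If the Taylor polynomial of $a$ dominates at that length, the limit equation has a polynomial weight which either keeps its sign or has odd degree. We prove a Liouville theorem for these weights. Otherwise $a$ is so flat that its negative part cannot confine the blow-up, and an integral estimate on a hypersurface is violated.

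Section~\ref{s2} contains the Liouville theorems and Section~\ref{s3} the a priori estimates. Theorems~\ref{th2}, \ref{th3} and~\ref{th5} are proved in Sections~\ref{s4}, \ref{s5} and~\ref{s6}.

Solutions are understood in the strong sense: they belong locally to $W^{2,q}$, or $W^{2,1}_q$, for all $q<\infty$, and they are continuous up to the part of the boundary where data are imposed. For $z=(x,t)$ and $z'=(x',t')$ we put $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. We denote by $Q_r(z)$ the closed $d$-ball of radius $r$ about $z$, and $Q_r=Q_r(0)$. The positive constants $c$ and $C$ may change from line to line.

\section{Nonlinear Liouville theorems}\label{s2}

\subsection{A scale adapted to the weight}\label{s2.1}

We consider two kinds of weights $b$ on $\R^N$. If $b\in\CC^\alpha(\R^N)$ has compact support, where $\alpha\geq0$, we set
\[
A(x,r)\coloneqq r^\alpha+\|b\|_{L^\infty(B_r(x))}.
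\]
If $b\neq0$ is a polynomial, we let $\alpha$ be its degree and set $A(x,r)\coloneqq\|b\|_{L^\infty(B_r(x))}$. In both cases
\begin{equation}\label{doub}
A(x',Rr)\leq CR^\alpha A(x,r)\quad\text{if } R\geq1 \text{ and } |x-x'|\leq Rr.
\end{equation}
For polynomials this follows from the equivalence of norms in finite dimension. In the first case one applies the same fact to the Taylor polynomial of $b$ at $x$ of degree less than $\alpha$ (zero if $\alpha=0$), the remainder being at most $C|\cdot-x|^\alpha$.

The function
\[
M(x,r)\coloneqq\bigl(r^2A(x,r)\bigr)^{-\frac1{p-1}}
\]
is continuous and decreases strictly from $+\infty$ to $0$ as $r$ increases. Given a continuous $u\geq0$ on an open subset of $\R^{N+1}$, we define $\rho(z)\in(0,+\infty]$ by
\[
M(x,\rho(z))=u(z).
\]
Then $\rho$ is locally bounded away from zero, and $|b|u^{p-1}\leq\rho^{-2}$. We call $z$ an \emph{$L$-good point} if $\rho(z)<+\infty$, the function $u$ is defined in $Q_{L\rho(z)}(z)$, and $\rho\geq\rho(z)/2$ there. Part (i) below is the doubling lemma of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS1}.

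\begin{lemma}\label{good}
{\rm (i)} If $\rho(z)<+\infty$ and $u$ is defined in $Q_{2L\rho(z)}(z)$, then this set contains an $L$-good point $z'$ with $\rho(z')\leq\rho(z)$.

{\rm (ii)} Let $z=(x,t)$ be $L$-good and $r=\rho(z)$. The rescaled functions
\[
u_z(y,s)\coloneqq\frac{u(x+ry,t+r^2s)}{u(z)},\qquad b_z(y)\coloneqq\frac{b(x+ry)}{A(x,r)}
\]
satisfy $u_z(0,0)=1$ and, in $Q_L$,
\begin{equation}\label{resc}
|b_z(y)|+u_z^{p-1}(y,s)\leq C(1+|y|)^\alpha,\qquad u_z^{p-1}(y,s)\,\|b_z\|_{L^\infty(B_1(y))}\leq C,
\end{equation}
with $C$ independent of $u$, $z$ and $L$.
\end{lemma}

\begin{proof}
(i) Let $z_0=z$. As long as $z_j$ is not $L$-good, choose $z_{j+1}\in Q_{L\rho(z_j)}(z_j)$ with $\rho(z_{j+1})<\rho(z_j)/2$. All these balls lie in the compact set $Q_{2L\rho(z)}(z)$, so the process stops.

(ii) Put $x'=x+ry$. By \eqref{doub}, $u(x',t+r^2s)\leq M(x',r/2)\leq CM(x',r)$, that is, $u_z^{p-1}(y,s)\leq CA(x,r)/A(x',r)$. This gives the second inequality. The first follows because, by \eqref{doub}, both $A(x,r)/A(x',r)$ and its inverse are at most $C(1+|y|)^\alpha$.
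\end{proof}

Since $r^2A(x,r)u(z)^{p-1}=1$, this rescaling turns $u_t-\Delta u=bu^p$ into the same equation for the pair $(u_z,b_z)$.

\subsection{The elliptic equation}

We call a polynomial $P\neq0$ \emph{admissible} if $\ell P\geq0$ in $\R^N$ for some affine function $\ell\not\equiv0$, possibly constant. This class is invariant under translations, dilations and multiplication by positive numbers. By normalizing $\ell$, one sees that a non-zero limit of admissible polynomials of bounded degree is admissible. We also note that every polynomial $P\neq0$ satisfies
\begin{equation}\label{infP}
\inf_{x\in\R^N}\|P\|_{L^\infty(B_1(x))}>0,
\end{equation}
because translations do not change the coefficients of highest degree.

The next lemma divides by $v^p$ before averaging over spheres. This device is classical in oscillation theory; see Noussair and Swanson \cite{NS}. For us it is essential that the mean of the leading part may be zero.

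\begin{lemma}\label{mean}
Let $P$ be a polynomial of degree $m\geq2$ whose homogeneous part $P_m$ of degree $m$ has non-negative mean on the unit sphere. Then $-\Delta v\geq Pv^p$ has no positive solution $v\in\CC^2(\R^N)$.
\end{lemma}

\begin{proof}
Suppose that $v$ is one. The function $w=v^{1-p}$ satisfies
\begin{equation}\label{w}
\Delta w=(p-1)\frac{-\Delta v}{v^p}+\frac p{p-1}\frac{|\nabla w|^2}{w}\geq(p-1)P+\frac p{p-1}\frac{|\nabla w|^2}{w}.
\end{equation}
Let a bar denote the mean on the sphere $|x|=r$. By the Cauchy--Schwarz inequality, the mean of $|\nabla w|^2/w$ is at least $(\overline w')^2/\overline w$. We average \eqref{w}, and then apply the identity in \eqref{w} to the radial function $V=\overline w^{\,-1/(p-1)}$ in place of $v$. This yields $-\Delta V\geq\overline PV^p$. Since $\overline{P_m}\geq0$,
\[
\Delta V\leq Cr^{m-1}V^p\quad\text{for } r\geq1.
\]
As $m\geq2$ and $p<p_S$, we can choose $\gamma$ with
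\[
\max\Bigl\{N-2,\frac{m+1}{p-1}\Bigr\}<\gamma<\frac{m+2}{p-1}.
\]
For small $\delta>0$, the function $V_0=\delta r^{-\gamma}$ satisfies $V_0(1)<V(1)$ and
\[
\Delta V_0=\gamma(\gamma+2-N)r^{-2}V_0\geq Cr^{m-1}V_0^p\quad\text{for } r\geq1.
\]
So $V_0-V$ has no positive interior maximum. Since $V_0\to0$ at infinity, $V\geq V_0$, which means that $\overline w(r)\leq Cr^{\gamma(p-1)}$ for $r\geq1$.

Now $P_m$ is positive somewhere. Take a smooth $\zeta\gneq0$ with compact support in $\{P_m>0\}\cap\{1<|x|<2\}$, and test $\Delta w\geq(p-1)P$ with $\zeta(x/R)$. For large $R$ we find
\[
cR^{N+m}\leq R^{-2}\int_{R<|x|<2R}w\leq CR^{N-2+\gamma(p-1)},
\]
against $\gamma(p-1)<m+2$.
\end{proof}

\begin{proposition}\label{ell}
Let $P$ be admissible. If $v\geq0$ solves $-\Delta v=Pv^p$ in $\R^N$ and
\begin{equation}\label{bdd}
v^{p-1}\,\|P\|_{L^\infty(B_1(x))}\quad\text{is bounded},
\end{equation}
then $v\equiv0$.
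\end{proposition}

\begin{proof}
Otherwise $v>0$ by the strong maximum principle. By \eqref{infP}, $v$ is bounded.

Suppose first that $P\leq0$, and choose $x_j$ with $v(x_j)\to\sup v$. By \eqref{infP} and \eqref{bdd}, a subsequence of $P(x_j+\cdot)$ converges to a non-zero polynomial $P_\infty\leq0$. By elliptic estimates, we may assume that $v(x_j+\cdot)$ converges to a solution of $-\Delta v_\infty=P_\infty v_\infty^p$. This function is subharmonic and attains a positive maximum at the origin. Hence it is constant, which forces $P_\infty=0$, a contradiction.

In the remaining cases either $P\geq0$, or $\ell$ is not constant. In the latter case $m=\deg P$ is odd, because the non-negative polynomial $\ell P$ has even degree. Either way $P_m$ has non-negative mean on the sphere, and Lemma~\ref{mean} excludes $m\geq2$. If $m=0$, we contradict the theorem of Gidas and Spruck \cite{GS1} that $-\Delta v=v^p$ has no positive entire solution for $1<p<p_S$. If $m=1$, we contradict the fact that $-\Delta v=x_1v^p$ has no bounded positive entire solution for $p>1$; see \cite{DL} or \cite{PQ}.
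\end{proof}

\subsection{The parabolic equation}

For $P\equiv1$ the following result is Quittner's theorem \cite{Q}. The H\'enon equation is treated by Guo, Wang and Yuan \cite{GWY}. The strategy of bounding the dissipation from below by compactness, and then iterating a local energy inequality, is used by Guo, Ouyang and Xie \cite{GOX} for an unweighted fractional equation. Here it has to be carried out on all the scales $\rho(z)$ at once.

\begin{theorem}\label{par}
If $P$ is admissible, the only non-negative solution of $v_t-\Delta v=Pv^p$ in $\R^N\times\R$ is $v\equiv0$.
\end{theorem}

\begin{proof}
Suppose that $v\not\equiv0$, and use the notation of Section~\ref{s2.1} with $b=P$ and $u=v$. By Lemma~\ref{good}(i), there are $L$-good points for every $L$. If $z_k$ is $L_k$-good and $L_k\to+\infty$, then \eqref{resc} and parabolic estimates show that a subsequence of $(v_{z_k},P_{z_k})$ converges locally uniformly. The limit is a non-trivial entire solution, for an admissible polynomial, and it satisfies \eqref{bdd} in $\R^N\times\R$. Replacing $(v,P)$ by such a limit, we may assume that $v$ and $Pv^{p-1}$ are bounded.

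\smallskip
\noindent\textit{Step 1.} There is $L\geq1$ such that every $4L$-good point $z$ satisfies
\begin{equation}\label{diss}
\iint_{Q_{L\rho(z)}(z)}v_t^2\geq L^{-1}\rho(z)^{N-2}v(z)^2.
\end{equation}
Otherwise there are $4k$-good points $z_k$ with $\iint_{Q_k}(\partial_sv_{z_k})^2<1/k$. The corresponding limit is then independent of time, and this contradicts Proposition~\ref{ell}.

\smallskip
\noindent\textit{Step 2.} Set $F(R)=\iint_{Q_R}v_t^2$ and $S_R=\{z\in Q_R:\rho(z)\leq R/(9L)\}$. We claim that
\begin{equation}\label{cover}
\iint_{S_R}v^2\rho^{-4}\leq CF(2R)\quad\text{for all } R>0.
\end{equation}
For each $z\in S_R$ choose a $4L$-good point $z'$ with $\rho(z')\leq\rho(z)$ and $d(z,z')\leq8L\rho(z)$. The balls $Q_{L\rho(z')}(z')$ lie in $Q_{2R}$. Vitali's lemma gives a disjoint countable subfamily $Q_{Lr_j}(z_j)$, with $z_j=(x_j,t_j)$ and $r_j=\rho(z_j)$, such that each $Q_{L\rho(z')}(z')$ meets a member with $r_j\geq\rho(z')/2$. For this member $d(z',z_j)\leq3Lr_j$. As $z_j$ is $4L$-good, $\rho(z')\geq r_j/2$. Consequently,
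\[
r_j\leq2\rho(z),\qquad d(z,z_j)\leq14L\rho(z),
\]
and \eqref{doub} gives $A(x_j,r_j)\leq CA(x,\rho(z))$. Thus every $z\in S_R$ satisfies, for some $j$,
\[
v(z)^2\rho(z)^{-4}=A(x,\rho(z))^{-\frac2{p-1}}\rho(z)^{-\frac{4p}{p-1}}
\leq CA(x_j,r_j)^{-\frac2{p-1}}\bigl(r_j+d(z,z_j)\bigr)^{-\frac{4p}{p-1}}.
\]
The condition $p<p_S$ is equivalent to $\frac{4p}{p-1}>N+2$. Hence the integral of the last expression over $\R^{N+1}$ is
\[
CA(x_j,r_j)^{-\frac2{p-1}}\,r_j^{N+2-\frac{4p}{p-1}}=Cr_j^{N-2}v(z_j)^2.
\]
Summing over $j$ and using \eqref{diss}, we obtain \eqref{cover}.

\smallskip
\noindent\textit{Step 3.} Test the equation with $v_t\zeta_1^2$ and with $v\zeta_2^2$, where $\zeta_1$ and $\zeta_2$ are standard cut-off functions for $Q_R\subset Q_{3R/2}$ and $Q_{3R/2}\subset Q_{2R}$. This gives
\[
F(R)\leq\frac C{R^2}\iint_{Q_{3R/2}}\bigl(|\nabla v|^2+|P|v^{p+1}\bigr)
\leq C\iint_{Q_{2R}}v^2\bigl(R^{-2}|P|v^{p-1}+R^{-4}\bigr).
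\]
In particular, $F(R)\leq CR^N$ for $R\geq1$. Let $0<\eps\leq1/(9L)$ and $R\geq1/\eps$, and recall that $|P|v^{p-1}\leq\rho^{-2}$. Where $\rho\leq\eps R$, the last integrand is at most $2\eps^2v^2\rho^{-4}$. Where $\rho>\eps R$, \eqref{infP} gives $v\leq C(\eps R)^{-2/(p-1)}$, so the integrand is at most $C_\eps R^{-4-4/(p-1)}$. By \eqref{cover},
\[
F(R)\leq C\eps^2F(4R)+C_\eps R^{-\sigma},\qquad\sigma\coloneqq\frac4{p-1}-(N-2)>0,
\]
with $C$ independent of $\eps$. Fix $\eps$ so that $C\eps^2\leq4^{-N-1}$. Iterating and using $F(R)\leq CR^N$, we get $F(R)\leq2C_\eps R^{-\sigma}$ for all large $R$. Therefore $v_t\equiv0$, which contradicts Proposition~\ref{ell}.
\end{proof}

\section{A priori estimates}\label{s3}

In view of the homotopies of Sections~\ref{s4} and~\ref{s6}, we fix $K,\tau>0$, assume $(\mathrm Ha)$, and consider the non-negative solutions of
\begin{equation}\label{ineq}
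\begin{cases}
\, |u_t+\LL u-a(x)u^p|\leq K(1+u) & \text{in } \Omega\times(-\tau,\tau),\\
\, u=0 & \text{on } (\partial D\cap\partial\Omega)\times(-\tau,\tau).
\end{cases}
\end{equation}
If $\overline D\subset\Omega$, no boundary condition is imposed. We begin with two integral estimates, in which $\LL^*$ denotes the formal adjoint of $\LL$.

\begin{lemma}\label{test}
Let $\mathcal Q\Subset\Omega\times\R$ be an open cylinder and $c>0$. There are $C>0$ and $\zeta\in\CC_c^2(\mathcal Q)$, $\zeta\gneq0$, with the following property. If a function $u\geq0$ and a constant $\mu\geq0$ satisfy
\[
u_t+\LL u\geq c(u^p+\mu)-K(1+u)\quad\text{in } \mathcal Q,
\]
then $\mu+\iint u\zeta\leq C$.
\end{lemma}

\begin{proof}
Take $\zeta=\xi^{2p/(p-1)}$, with $\xi\in\CC_c^\infty(\mathcal Q)$ and $\xi\gneq0$. Then $|\zeta_t|+|\LL^*\zeta|+\zeta\leq C\zeta^{1/p}$. Testing with $\zeta$ gives $\iint(u^p+\mu)\zeta\leq C\iint(1+u)\zeta^{1/p}$, and the claim follows from Young's inequality.
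\end{proof}

\begin{lemma}\label{trace}
For every $x_*\in\overline D\cap\Omega$ there are a $\CC^2$ domain $G\Subset\Omega$, with $x_*\in\partial G$, and a constant $C$ such that all non-negative solutions of \eqref{ineq} satisfy
\[
\int_{-\tau/2}^{\tau/2}\int_{\partial G}(1+u)\leq C.
\]
\end{lemma}

\begin{proof}
Let $x_*\in\overline{D_i}$. Remove from $D_i$ a thin collar of $\partial D_i\cap\partial\Omega$ and, if $x_*\in D_i$, a small closed ball having $x_*$ on its boundary. This leaves a connected $\CC^2$ open set $G\Subset\Omega$, with $x_*\in\partial G$ and $a\gneq0$ in $G$. Choose a ball $B\Subset G$ on which $\inf a>0$, and let $\zeta$ be given by Lemma~\ref{test} for $\mathcal Q=B\times(\tau/2,3\tau/4)$. Let $\varphi\geq0$ solve the backward problem
\[
-\varphi_t+\LL^*\varphi+K\varphi=\zeta\quad\text{in } G\times(-\tau,3\tau/4),
\]
with $\varphi=0$ on $\partial G$ and at $t=3\tau/4$. By the strong maximum principle and Hopf's lemma, the inner conormal derivative of $\varphi$ is at least some $c>0$ on $\partial G\times[-\tau/2,\tau/2]$. The function $U=1+u$ satisfies $U_t+\LL U+KU\geq0$ in $G$. Multiplying by $\varphi$ and integrating over $G\times(-\tau/2,3\tau/4)$, we find
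\[
\int_G(U\varphi)(\cdot,-\tau/2)+c\int_{-\tau/2}^{\tau/2}\int_{\partial G}U\leq\iint U\zeta\leq C.\qedhere
\]
\end{proof}

\begin{proposition}\label{local}
{\rm (i)} If $a\in\CC^{\alpha_*}(\overline\Omega)$, there are $C,\eta>0$ such that every time-independent non-negative solution of \eqref{ineq} satisfies $u(x)\leq C$ whenever $\dist(x,D)\leq\eta$.

{\rm (ii)} If $a\in\CC^{\alpha^*}(\overline\Omega)$, there are $C,\eta>0$ such that every non-negative solution of \eqref{ineq} satisfies $u(x,0)\leq C$ whenever $\dist(x,D)\leq\eta$.
\end{proposition}

\begin{proof}
Let $\alpha=\max\{\alpha_*,0\}$ in (i) and $\alpha=\max\{\alpha^*,0\}$ in (ii), and put
\[
\beta\coloneqq\frac{2+\alpha}{p-1}.
\]
Then $\beta\geq N-1$ in (i), and $\beta\geq N+1$ in (ii). If the assertion fails, there are solutions $u_k$ and points $x_k'\to x_*\in\overline D$ with $u_k(x_k',0)\to+\infty$. After a linear change of variables, $c_{ij}(x_*)=\delta_{ij}$.

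If $x_*\in\partial\Omega$, then $a(x_*)>0$, the $u_k$ vanish on $\partial\Omega$ near $x_*$, and the situation is classical. The doubling and rescaling argument of \cite{PQS2} produces a bounded positive solution of $v_t-\Delta v=v^p$, defined for all times, either in $\R^N$ or in a half-space with zero boundary values. For $p<p_S$ neither exists, by \cite{Q} and \cite[Th.~2.1]{PQS2}. So $x_*\in\Omega$.

We use Section~\ref{s2.1} with a compactly supported $b\in\CC^\alpha(\R^N)$ that equals $a$ near $x_*$. Let $\rho_k$ be the scale associated with $u_k$. Since $\rho_k^{2+\alpha}u_k^{p-1}\leq1$, we have $\rho_k(x_k',0)\to0$. Lemma~\ref{good}(i), with $L_k=\rho_k(x_k',0)^{-1/2}$, provides $L_k$-good points $z_k=(x_k,t_k)\to(x_*,0)$ with $r_k\coloneqq\rho_k(z_k)\to0$. In particular, $u_k(z_k)\to+\infty$. The rescaled functions $v_k$ and $b_k$ satisfy \eqref{resc} and
\[
|\partial_sv_k+\LL_kv_k-b_kv_k^p|\leq Kr_k^2(1+v_k)\quad\text{in } Q_{L_k},
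\]
where the coefficients of $\LL_k$ converge locally smoothly to those of $-\Delta$. Hence $\{v_k\}$ is locally bounded in $W^{2,1}_q$ for all $q$, and so locally equicontinuous. Along a subsequence, one of two cases occurs.

\smallskip
\noindent\textit{Case 1: $A(x_k,r_k)/r_k^\alpha\to+\infty$.} The rescaled Taylor remainders tend to zero and $\|b_k\|_{L^\infty(B_1)}\to1$. So, up to a subsequence, $b_k$ converges locally uniformly to a polynomial $P\neq0$, and $v_k$ converges to an entire solution of $v_s-\Delta v=Pv^p$ with $v(0,0)=1$. By $(\mathrm Ha)$, near $x_*$ there is a $\CC^2$ function $\psi$ with $\psi a\geq0$ such that either $\psi(x_*)>0$ or $\nabla\psi(x_*)\neq0$. A subsequence of
\[
\frac{\psi(x_k+r_ky)}{|\psi(x_k)|+r_k}
\]
converges to an affine function $\ell\not\equiv0$, and $\ell P\geq0$. Thus $P$ is admissible, which contradicts Theorem~\ref{par}.

\smallskip
\noindent\textit{Case 2: $A(x_k,r_k)\leq Cr_k^\alpha$.} Write $y=x-x_k$ and $s=t-t_k$. We have $u_k(z_k)\geq cr_k^{-\beta}$ and, by \eqref{doub}, $|a(x)|\leq C(r_k+|y|)^\alpha$ near $x_*$. By equicontinuity, $v_k\geq1/2$ in a fixed neighborhood of the origin. After multiplying $r_k$ by a small fixed constant, $U_k=1+u_k$ therefore satisfies $U_k\geq cr_k^{-\beta}$ in $Q_{r_k}(z_k)$, and
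\begin{equation}\label{super}
\partial_tU_k+\LL U_k+KU_k+C(r_k+|y|)^\alpha U_k^p\geq0
\end{equation}
in a fixed neighborhood of $(x_*,0)$. The operator in \eqref{super} obeys the comparison principle. Below, $R$ and then $\delta$ are chosen small and independent of $k$, the index $k$ is large, and $G$ is the domain of Lemma~\ref{trace}.

To prove (i), let $\Gamma=\delta|y|^{-\beta}$. We have $\Delta\Gamma=\beta(\beta+2-N)|y|^{-2}\Gamma$ with $\beta>N-2$, so
\[
\LL\Gamma+K\Gamma\leq-c|y|^{-2}\Gamma\quad\text{for } 0<|y|\leq R.
\]
Also $(r_k+|y|)^\alpha\Gamma^{p-1}\leq C\delta^{p-1}|y|^{-2}$ for $|y|\geq r_k$. Hence $\Gamma$ satisfies the reverse of \eqref{super} in $r_k<|y|<R$, and $\Gamma\leq U_k$ on both boundary spheres. It follows that $U_k\geq\Gamma$ in this annulus. Lemma~\ref{trace} and Fatou's lemma yield
\[
\int_{\partial G\cap B_R(x_*)}|x-x_*|^{-\beta}<+\infty.
\]
This is false, because $x_*\in\partial G$ and $\beta\geq N-1$.

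To prove (ii), fix $\theta\in(\frac14,\frac\beta{4N})$ and let $\Gamma=\delta s^{-\beta/2}e^{-\theta|y|^2/s}$. Then
\[
\Gamma_t-\Delta\Gamma=-\Bigl(\frac{\beta-4N\theta}{2s}+\theta(4\theta-1)\frac{|y|^2}{s^2}\Bigr)\Gamma.
\]
With $E=s^{-1}+|y|^2s^{-2}$, we have $|D^2\Gamma|\leq CE\Gamma$ and $|\nabla\Gamma|+\Gamma\leq C\sqrt s\,E\Gamma$ for $s\leq1$. Hence
\[
\Gamma_t+\LL\Gamma+K\Gamma\leq-cs^{-1}\Gamma\quad\text{in } Z\coloneqq\{|y|\leq R,\ 0<s\leq R^2\}.
\]
In $Z\setminus Q_{r_k}(z_k)$ we have $r_k\leq|y|+\sqrt s$, and so $(r_k+|y|)^\alpha\Gamma^{p-1}\leq C\delta^{p-1}s^{-1}$. Thus $\Gamma$ satisfies the reverse of \eqref{super} there. Moreover, $\Gamma\leq C\delta(|y|+\sqrt s)^{-\beta}$, and $\Gamma$ vanishes for $s=0$, $y\neq0$. Therefore $\Gamma\leq U_k$ on the parabolic boundary of $Z\setminus Q_{r_k}(z_k)$, and hence in the whole of this set. Lemma~\ref{trace} and Fatou's lemma now give
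\[
+\infty>\int_0^{R^2}\!\int_{\partial G\cap B_R(x_*)}s^{-\beta/2}e^{-\theta|x-x_*|^2/s}\geq c\int_0^{R^2}s^{\frac{N-1-\beta}2}\,\mathrm ds.
\]
This is false, because $\beta\geq N+1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th4}]
In the setting of Theorem~\ref{th4}, Proposition~\ref{local}(ii) and time translations give $u\leq C_1$ for $\dist(x,D)\leq\eta$ and $\tau/2\leq t<T-\tau/2$. By $(\mathrm N)$, $a\leq-2c<0$ in the rest of $\Omega$. After enlarging $C_1$, we have $u_t+\LL u\leq-cu^p$ at all the points of that region where $u\geq C_1$. Comparison yields
\[
u\leq C_1+\bigl[c(p-1)(t-\tau/2)\bigr]^{-\frac1{p-1}}\quad\text{in } \Omega\times(\tau/2,T-\tau/2),
\]
and Theorem~\ref{th4} follows.

The first assertion of Theorem~\ref{th1} is contained in Proposition~\ref{local}(i). Under $(\mathrm N)$, the comparison just made, applied to a stationary solution, extends the bound to $\Omega$. If $\lambda\leq0$, then $\LL u\leq0$ in $\Omega\setminus\overline D$, so that $\sup_\Omega u=\sup_Du$.
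\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{s4}

We place a sequence of small bumps of the weight near a point of $\partial D$ and find one solution for each bump. The negative part of the weight makes this solution decay so fast that the other bumps do not affect it. Truncating the nonlinearity away from a bump, and removing the truncation with a barrier, follows the penalization idea of \cite{dPF,MVS}.

\subsection{The weight and the barriers}

Choose coordinates such that $0\in\partial D$ and $D\subset\{x_N>0\}$. Let $\psi\in\CC^\infty(\R^N)$ be positive in $D$ and negative outside $\overline D$, with $\nabla\psi\neq0$ on $\partial D$. Fix a non-zero $\chi\in\CC_c^\infty(B_{1/4}(e_N))$ with $0\leq\chi\leq1$. For a small $\eps>0$, to be chosen, we set
\[
r_j=\eps^j,\qquad a_j(x)=\eps r_j^\alpha\chi(x/r_j),\qquad a=\eps^2(\psi^+)^\alpha-(\psi^-)^\alpha+\sum_{j\geq1}a_j.
\]
If $\eps$ is small, the balls $r_jB_{3/4}(e_N)$ are disjoint and lie in $D$. The $a_j$ are bounded in $\CC^\alpha$ and have disjoint supports, and their derivatives of order $k<\alpha$ are $O(r_j^{\alpha-k})$. Hence $a\in\CC^\alpha(\overline\Omega)$. It has the required sign, and $|a|$ is comparable to $[\dist(\cdot,\partial D)]^\alpha$. In the rest of this subsection the constants do not depend on $\eps$, $j$ or $\lambda\leq0$.

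Since $\alpha<\alpha_*$, we have $\beta\coloneqq\frac{2+\alpha}{p-1}<N-1$. Fix $\gamma$ with $\max\{\beta,N-2\}<\gamma<N-1$. Then $\gamma(\gamma+2-N)$ is smaller than $N-1$, the first Dirichlet eigenvalue of a hemisphere. Take the first eigenfunction of a slightly larger spherical cap and modify it outside a neighborhood of the closed hemisphere. We obtain $\delta,\kappa\in(0,1)$ and a positive $\phi\in\CC^2(\mathbb S^{N-1})$ such that
\[
-\Delta_{\mathbb S^{N-1}}\phi\geq\bigl(\gamma(\gamma+2-N)+2\kappa\bigr)\phi\quad\text{on } \mathbb S^{N-1}\cap\{x_N\geq-\delta\}.
\]
For $s\in\{\beta,\gamma\}$, the function $\Psi_s(x)=|x|^{-s}\phi(x/|x|)$ then satisfies $-\Delta\Psi_s\geq2\kappa|x|^{-2}\Psi_s$ where $x_N\geq-\delta|x|$, and $-\Delta\Psi_s\geq-C|x|^{-2}\Psi_s$ elsewhere. Given $h,H\geq0$, put
\[
\varrho=|x+he_N|,\qquad W(x)=(H_0\Psi_\beta+H\Psi_\gamma)(x+he_N).
\]
Where $x_N+h<-\delta\varrho$ we have $\dist(x,D)\geq\delta\varrho$, and so $a^-W^{p-1}\geq cH_0^{p-1}\varrho^{-2}$. We can therefore fix $H_0$ so large that, for all $h,H\geq0$,
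\begin{equation}\label{barrier}
-\Delta W-\lambda W+a^-W^p\geq2\kappa\varrho^{-2}W\quad\text{in } \Omega\setminus\{-he_N\}.
\end{equation}
Note that $\varrho\geq\max\{|x|,h\}$ in $D$.

Next, let $B=B_{1/2}(e_N)$. There are $\mu_0,C_0>0$ such that, for $v\geq0$ and $\mu\geq0$,
\begin{equation}\label{univ}
|\Delta v+\chi v^p+\mu\chi|\leq2v\ \text{ in } B_{3/4}(e_N)\quad\Longrightarrow\quad\mu<\mu_0\ \text{ and }\ v\leq C_0\ \text{ in } \overline B.
\end{equation}
Indeed, Lemma~\ref{test} bounds $\mu$, and then Proposition~\ref{local}(i) applies to the weight $\chi$, with $B\Subset B_{3/4}(e_N)$ in place of $D\subset\Omega$.

Set $M_j=\eps^{-1/(p-1)}r_j^{-\beta}$, and let $W_j$ be the barrier with $h=r_j$ and $H=C_0M_j(3r_j)^\gamma/\min\phi$. Then $W_j\geq C_0M_j$ in $r_j\overline B$, and
\[
\varrho^2W_j^{p-1}\leq C\varrho^{-\alpha}\bigl(1+\eps^{-1}(r_j/\varrho)^\nu\bigr),\qquad\nu\coloneqq(\gamma-\beta)(p-1)>0.
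\]
We multiply this inequality, in $D$, by each term of $\tilde a_j\coloneqq a^+-a_j$. The term $\eps^2(\psi^+)^\alpha\leq C\eps^2\varrho^\alpha$ contributes at most $C\eps$. The term $a_i$, $i\neq j$, contributes on its support at most
\[
C(r_i/\varrho)^\alpha\bigl(\eps+(r_j/\varrho)^\nu\bigr),\qquad\text{where }\ \varrho\geq\max\{3r_i/4,r_j\}.
\]
This is at most $C\eps^\alpha$ if $i>j$, and at most $C(\eps+\eps^\nu)$ if $i<j$. Also $a^+\leq C\eps|x|^\alpha$. Hence, writing $V_h=H_0\Psi_\beta(\cdot+he_N)$, we can fix $\eps$ so small that, for all $j\geq1$ and $h\geq0$,
\begin{equation}\label{small}
\tilde a_jW_j^{p-1}\leq\kappa|x+r_je_N|^{-2},\qquad a^+V_h^{p-1}\leq\kappa|x+he_N|^{-2}\quad\text{in } D.
\end{equation}

\subsection{A solution for each bump}

Fix $\lambda\leq0$, and let $j$ be so large that $|\lambda|r_j^2\leq1$. For $\mu\geq0$ consider the compact map on $\CC(\overline\Omega)$ given by
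\[
\Phi_\mu u=(-\Delta-\lambda)^{-1}\Bigl[(a_j-a^-)(u^+)^p+\tilde a_j\min\{u^+,W_j\}^p+\mu M_jr_j^{-2}\chi(x/r_j)\Bigr],
\]
where the inverse is taken under Dirichlet conditions. Let $u$ be a fixed point. The maximum principle gives $u\geq0$. By \eqref{small},
\[
\tilde a_j\min\{u,W_j\}^p\leq\tilde a_jW_j^{p-1}u\leq r_j^{-2}u.
\]
Since $\eps r_j^{2+\alpha}M_j^{p-1}=1$, the function $v(y)=u(r_jy)/M_j$ satisfies the hypothesis of \eqref{univ}. So $\mu<\mu_0$, and $u\leq C_0M_j\leq W_j$ in $r_j\overline B$. Outside this ball,
\[
-\Delta u-\lambda u+a^-u^p\leq\tilde a_jW_j^p\leq\kappa|x+r_je_N|^{-2}W_j.
\]
By \eqref{barrier}, $u-W_j$ is subharmonic where it is positive. As $W_j\to+\infty$ at its pole, we conclude that $u\leq W_j$ in $\Omega$. Finally, $u$ is subharmonic outside $\overline D$, so $\|u\|_{L^\infty}\leq\sup_DW_j<+\infty$.

The fixed points are thus bounded uniformly in $\mu$, and there is none for $\mu=\mu_0$. Hence $I-\Phi_0$ has Leray--Schauder degree zero on large balls. It has degree one on small balls, because $\|\Phi_0u\|_{L^\infty}\leq C\|u\|_{L^\infty}^p$. So $\Phi_0$ has a fixed point $u_j\neq0$. Since $u_j\leq W_j$, it is a positive solution of \eqref{P}.

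\subsection{Completing the proof of Theorem~\ref{th2}}

Suppose that $\|u_j\|_{L^\infty(D)}=\|u_j\|_{L^\infty(\Omega)}$ is bounded along a subsequence. Then a further subsequence converges uniformly to a solution $u\geq0$ of \eqref{P}. The equation gives $\|u_j\|_{L^\infty}\leq C\|u_j\|_{L^\infty}^p$, so $u\neq0$. Since $M_jr_j^\gamma\to0$, the bound $u_j\leq W_j$ implies that $u\leq V_0$.

The function $h\mapsto\max_{\overline\Omega}u/V_h$ is continuous, is at most $1$ at $h=0$, and tends to $+\infty$ as $h\to+\infty$. So it equals $1$ for some $h\geq0$. Then $V_h-u$ attains the minimum value $0$ at an interior point different from the pole. At that point, \eqref{barrier} and \eqref{small} give
\[
-\Delta V_h>\lambda V_h+aV_h^p=-\Delta u,
\]
which is impossible at a minimum. Hence $\|u_j\|_{L^\infty(D)}\to+\infty$. \qed

\section{Proof of Theorem~\ref{th3}}\label{s5}

Next to a Dirichlet boundary, a polynomial weight can trap a solution; see F\"oldes \cite{Fo} for a different obstruction in half-spaces. We combine penalization with the energy estimate for large exponents of Ren and Wei \cite{RW}.

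Let $p>25$, $m=\lfloor p/10\rfloor$, $B=B_1(2e_2)$ and $B'=B_2(2e_2)$. In $\{y_2>0\}$ we set
\[
P(y)=\bigl(1-|y-2e_2|^2\bigr)^{2m},\qquad\varrho=|y+e_2|,\qquad W=\tfrac18\varrho^{-1/2}\cos\tfrac{2\vartheta}3,
\]
where $\vartheta\in(-\frac\pi2,\frac\pi2)$ is the angle between $y+e_2$ and $e_2$. Then $-\Delta W=\frac7{36}\varrho^{-2}W$. Since $\varrho\geq1$ and $P\leq(4\varrho)^{4m}$, we also have
\begin{equation}\label{PW}
(P+p^{-p})W^{p-1}\leq2^{1-p}\varrho^{-2}.
\end{equation}

\begin{lemma}\label{trap}
There is $p_0>25$ with the following property. Let $p\geq p_0$, let $G$ be a disc with $B'\subset G\subset\{y_2>0\}$, and let $b\in\CC(\overline G)$ satisfy
\[
P\leq b\leq P+p^{-p}\ \text{ in } B,\qquad0\leq bW^{p-1}\leq2^{1-p}\varrho^{-2}\ \text{ in } G\setminus B.
\]
Then $-\Delta v=bv^p$ has a positive solution $v\in H_0^1(G)$ with $\max v\geq1/2$.
\end{lemma}

\begin{proof}
The constants in this proof are independent of $p$, $G$ and $b$. Let $f(y,v)=b(v^+)^p$ in $B$ and $f(y,v)=b\min\{v^+,W\}^p$ in $G\setminus B$, and let $J$ be the energy functional of $-\Delta v=f(y,v)$ on $H_0^1(G)$. Outside $B$ we have $0\leq f\leq2^{1-p}\varrho^{-2}v^+$. Hardy's inequality in the half-plane gives $\int\varrho^{-2}v^2\leq4\int|\nabla v|^2$. Hence
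\[
J(v)-\tfrac1{p+1}J'(v)v\geq\Bigl(\tfrac12-\tfrac1{p+1}-2^{2-p}\Bigr)\int|\nabla v|^2\geq\tfrac14\int|\nabla v|^2,
\]
and $J$ satisfies the Palais--Smale condition. It has a strict local minimum at $0$. The function $\omega=\min\{1,p^{-1}\log^+(1/|y-2e_2|)\}$ satisfies
\[
J(t\omega)\leq\frac{\pi t^2}p-\frac{e^{-2p}\,t^{p+1}}{p+1}\quad\text{for } t\geq0,
\]
and the right-hand side is negative at $t=e^3$. The mountain pass theorem gives a critical point $v>0$ with $J(v)\leq C/p$. Therefore $\int|\nabla v|^2\leq C/p$. By the inequalities of Hardy and Trudinger,
\[
\|v\|_{H^1(B')}\leq Cp^{-1/2},\qquad\|v\|_{L^{2p}(B')}\leq C\sqrt p\,\|v\|_{H^1(B')}\leq C_1.
\]
Fix $\eta\in(0,\frac12)$ with $(2\eta)^{1/10}C_1<1$. On the annulus $1-\eta<|y-2e_2|<2$,
\[
\|\Delta v\|_{L^2}\leq\bigl((2\eta)^{p/10}+p^{-p}\bigr)C_1^p+C2^{-p}\to0\quad\text{as } p\to+\infty.
\]
Interior estimates show that $\max_{\partial B}v\to0$, so $v\leq W$ on $\partial B$ for large $p$. In $G\setminus\overline B$ we have $-\Delta v\leq2^{1-p}\varrho^{-2}W\leq-\Delta W$. Hence $v\leq W$ there, and $v$ solves the untruncated equation. If $v\leq1/2$ in $B$, then $f(y,v)\leq C2^{-p}\varrho^{-2}v$ in all of $G$. For large $p$, Hardy's inequality would then force $v=0$.
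\end{proof}

Fix $p\geq p_0$. Choose points $\xi_j\in\partial\Omega$ and radii $\delta_j\downarrow0$, $\delta_j<1$, such that the discs $B_{2\delta_j}(\xi_j)$ are disjoint. Take $\chi_j\in\CC_c^\infty(B_{2\delta_j}(\xi_j))$ with $\chi_j\geq0$ and $\chi_j=1$ in $B_{\delta_j}(\xi_j)$. Set
\[
a_j(x)=\eps_j\chi_j(x)\bigl(r_j^2-|x-(1-2r_j)\xi_j|^2\bigr)^{2m}.
\]
We first choose $\eps_j\in(0,1)$ so small that, whatever $r_j\in(0,1)$ is, all derivatives of $a_j$ of orders $0,\dots,j$ are bounded by $2^{-j}$. Since $4m<\frac{p-5}2$, we can then choose $r_j<\delta_j/3$ such that
\begin{equation}\label{far}
\eps_j^{-1}r_j^{-4m}(r_j/\delta_j)^{\frac{p-5}2}\leq2^{-p}.
\end{equation}
Each compact subset of $\Omega$ meets finitely many of the discs. Adding up functions in $\CC_c^\infty(\Omega)$ with small coefficients, we get $a_0\in\CC^\infty(\overline\Omega)$ such that $0<a_0\leq1$ in $\Omega$, and $a_0\leq p^{-p}\eps_jr_j^{4m}$ in $B_{\delta_j}(\xi_j)$ for all $j$. The weight $a=a_0+\sum_{j\geq1}a_j$ belongs to $\CC^\infty(\overline\Omega)$, and $0<a\leq2$ in $\Omega$.

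Let $O_j$ be the rotation with $O_je_2=-\xi_j$. Put $x=\xi_j+r_jO_jy$ and $b(y)=a(x)/(\eps_jr_j^{4m})$. Then $\Omega$ becomes a disc $G$ as in Lemma~\ref{trap}. The region $|y|<\delta_j/r_j$ contains $B$; in it $P\leq b\leq P+p^{-p}$, and \eqref{PW} applies. Elsewhere $\varrho\geq\delta_j/r_j$, and \eqref{far} gives $bW^{p-1}\leq2^{1-p}\varrho^{-2}$. If $v$ is the solution provided by Lemma~\ref{trap}, then
\[
u_j(x)=\bigl(\eps_jr_j^{4m+2}\bigr)^{-\frac1{p-1}}v(y)
\]
is a positive solution of \eqref{P}, and $\|u_j\|_{L^\infty}\to+\infty$. \qed

\section{Proof of Theorem~\ref{th5}}\label{s6}

We follow the counting scheme of \cite{FZ,FLS}. Choose $\eta>0$ such that the compact sets $E_i=\{x\in\overline\Omega:\dist(x,D_i)\leq\eta\}$ are disjoint. By $(\mathrm N)$, there are $c,\delta>0$ such that $a\leq-c$ in $B_\delta(x_0)\cap\Omega$ whenever $x_0\in\overline\Omega$ and $\dist(x_0,D)=\eta$. For large $C$, the function $Y=C(\delta^2-|x-x_0|^2)^{-2/(p-1)}$ satisfies $\LL Y+cY^p\geq0$ in that set. Fix $h>C\delta^{-4/(p-1)}$, and let
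\[
\lambda<-\|a\|_{L^\infty}h^{p-1}.
\]
For each $i$, pick a continuous $w_i\gneq0$ with compact support in $D_i\cap\{a>0\}$. On $\CC(\overline\Omega)$, and under Dirichlet conditions, define
\[
\Phi_{i,\mu}u=(\LL-\lambda)^{-1}\bigl[a(u^+)^p+\mu w_i\bigr],\quad\mu\geq0,\qquad\Phi\coloneqq\Phi_{i,0}.
\]
The fixed points of these compact maps are non-negative and attain their maximum in $\overline D$. By Lemma~\ref{test}, there is none if $\mu$ is large. By Proposition~\ref{local}(i), all of them have norm less than some $R>h$. Comparison with $Y$ shows that they satisfy $u<h$ where $\dist(x,D)=\eta$.

Let $u$ be a fixed point of $\Phi_{i,\mu}$, and suppose that $k\neq i$ or $\mu=0$. We claim that
\begin{equation}\label{gap}
\|u\|_{L^\infty(E_k)}\neq h.
\end{equation}
Otherwise $u$ would have an interior local maximum of height $h$. Near it, $\LL u=(\lambda+au^{p-1})u<0$, against the strong maximum principle. For the same reason, $0$ is the only fixed point of $\Phi$ with $\|u\|_{L^\infty}\leq h$.

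For $\mathcal I\subseteq\{1,\dots,n\}$, consider the bounded open sets
\begin{align*}
\mathcal O^{\mathcal I}&=\bigl\{u\in\CC(\overline\Omega):\|u\|_{L^\infty}<R,\ \|u\|_{L^\infty(E_k)}<h\ \text{ for } k\notin\mathcal I\bigr\},\\
\mathcal U^{\mathcal I}&=\bigl\{u\in\mathcal O^{\mathcal I}:\|u\|_{L^\infty(E_k)}>h\ \text{ for } k\in\mathcal I\bigr\}.
\end{align*}
The only fixed point of $\Phi$ in $\mathcal O^\emptyset$ is $0$. Since $\|\Phi u\|_{L^\infty}\leq C\|u\|_{L^\infty}^p$, we get $\deg_{\mathrm{LS}}(I-\Phi,\mathcal O^\emptyset)=1$. If $i\in\mathcal I$, then by \eqref{gap} the homotopy $\mu\mapsto\Phi_{i,\mu}$ has no fixed point on $\partial\mathcal O^{\mathcal I}$, so that $\deg_{\mathrm{LS}}(I-\Phi,\mathcal O^{\mathcal I})=0$. By \eqref{gap} and additivity,
\[
\deg_{\mathrm{LS}}(I-\Phi,\mathcal O^{\mathcal I})=\sum_{\mathcal J\subseteq\mathcal I}\deg_{\mathrm{LS}}(I-\Phi,\mathcal U^{\mathcal J}).
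\]
Inclusion--exclusion gives $\deg_{\mathrm{LS}}(I-\Phi,\mathcal U^{\mathcal I})=(-1)^{|\mathcal I|}$. The $2^n-1$ sets $\mathcal U^{\mathcal I}$ with $\mathcal I\neq\emptyset$ are disjoint and do not contain $0$. Each of them therefore contains a positive solution of \eqref{P}. \qed

\end{document}
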